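\documentclass[prb,onecolumn,amsmath,amssymb,eqsecnum]{revtex4-2}
\newcommand{\eF}{\epsilon_{\rm F}}
\newcommand{\kF}{k_{\rm F}}
\newcommand{\Tmin}{T_{\min}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\nB}{n_{\rm B}}
\newcommand{\cL}{{\cal L}}

\begin{document}

\title{Low-temperature solution of the Boltzmann equation for
electron--ferromagnon scattering with exact kinematics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a ferromagnetic metal, one-magnon scattering is activated below a
temperature $T_0$ set by the exchange splitting. We solve the linearized
Boltzmann equation in this regime, with exact kinematics and with error
bounds, by reducing it to a Sturm--Liouville problem in the electron energy.
As $T\to0$ the resistivity is $\rho\propto T\exp(-\Delta/T)$, the heat
conductivity is $\sigma_h\propto\exp(\Delta/T)$, and the thermopower tends to
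a nonzero constant. We obtain $\Delta$ and all three coefficients explicitly,
without expanding in the splitting. For weak splitting a single formula gives
$\rho$ for all $T\ll T_0$. Its prefactor crosses over from $T$ to $T^{3/2}$
and back to $T$. These results correct the three asymptotic laws reported by
Amarel, Belitz, and Kirkpatrick, and they determine the coefficient of the
heat conductivity, which those authors left open.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:I}

The resistivity of a clean metal at low temperature reflects the soft modes
that scatter its electrons. Acoustic phonons produce a $T^5$
law~\cite{Ziman}. Ferromagnons produce a $T^2$ law~\cite{UM}, but only above
a temperature $T_0$. Absorbing or emitting a magnon flips the electron spin,
so the magnon must bridge the distance between the two Fermi surfaces. This
costs an energy of order $T_0$, and for $T\ll T_0$ one-magnon scattering is
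activated~\cite{LP,BBK}.

The prefactors of the activated laws have been difficult to find. Bharadwaj,
Belitz, and Kirkpatrick~\cite{BBK} evaluated all rates at the Fermi energy
and obtained a resistivity $\rho\propto T^2e^{-T_0/T}$. Amarel, Belitz, and
Kirkpatrick (ABK)~\cite{ABK} expanded about the zero mode of the collision
operator, as they had done for phonons~\cite{ABKphonon}. For the resistivity,
the heat conductivity, and the thermopower they reported
\begin{equation}
\rho\propto e^{-\Tmin/T},\qquad \sigma_h\propto T^3e^{\Tmin/T},\qquad
S\propto T
\label{eq:ABK}
\end{equation}
as exact results, with $\Tmin\approx T_0$. They assumed that the splitting
$\lambda$ is small compared to the Fermi energy $\eF$, and they left the
coefficient of $\sigma_h$ undetermined. They also set aside the spin
dependence of $\Tmin$, while noting that it matters in the true limit
$T\to0$. To our knowledge theirs is the most complete treatment so far.

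In this paper we solve the Boltzmann equation without these restrictions, and
we find that all three laws in Eq.~\eqref{eq:ABK} change. There are two
activation energies, $\Delta_\dn>\Delta_\up$, one for each Fermi surface. As
$T\to0$,
\begin{equation}
\rho\propto T\,e^{-\Delta_\dn/T},\qquad \sigma_h\propto e^{\Delta_\dn/T},
\qquad S\to{\rm const}\neq0 ,
\label{eq:new}
\end{equation}
with the coefficients given in Eq.~\eqref{eq:T0}. If $\lambda$ and the
magnetic Debye temperature $T_1$ are both small compared to $\eF$, then
throughout the range $T\ll T_0$
\begin{subequations}
\label{eq:main}
\begin{align}
\rho&\simeq\frac{m}{ne^2}\,\frac{gTT_0}{\eF}\,
\frac{\bigl(1+\sqrt{1+T/T_c}\,\bigr)\tanh\sqrt{T_a/T}}
{e^{\Delta_\up/T}+e^{\Delta_\dn/T}}\ ,
\qquad T_a=\frac{T_0^2}{T_1},\quad T_c=\frac{T_1T_0^2}{16\eF^2},
\label{eq:rho}\\
\sigma_h&\simeq c_2\,\frac{n}{2mg}
\left(e^{\Delta_\up/T}+e^{\Delta_\dn/T}\right),
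\qquad c_2\approx4.52 .
\label{eq:sh}
\end{align}
\end{subequations}
Here $m$, $n$, and $-e$ are the electron mass, density, and charge, $g$ is a
dimensionless coupling, and $\hbar=k_{\rm B}=1$. The limiting thermopower in
this case is $S\simeq c_1T_0/e\eF$, with $c_1\approx2.76$.

The mechanism is diffusion in energy. Each collision near threshold changes
the relevant energy variable by about $T$ and the direction of motion by
about $\sqrt{T/T_1}$. A disturbance therefore spreads over an energy
$\sqrt{TT_1}$ before its direction is lost. The zero mode controls the
resistivity only if this spread exceeds $T_0$, that is, for $T\gg T_a$.

Section~\ref{sec:II} sets up the kinetic equations and derives an identity
that makes the collision operator local. Section~\ref{sec:III} solves the
equations. Section~\ref{sec:IV} explains the differences from
Ref.~\onlinecite{ABK} and the limits of our results. The appendices contain
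the kinematics, the error estimates for the reduction, and the constants
$c_1$ and $c_2$.

\section{Kinetic equations with exact kinematics}
\label{sec:II}

\subsection{Energy scales, and thresholds}

We use the model of Refs.~\onlinecite{BBK,ABK}. A majority ($\up$) electron
with wave number $k$ has energy $\epsilon=k^2/2m-\eF-\lambda$. A minority
($\dn$) electron with wave number $p$ has energy $u=p^2/2m-\eF+\lambda$. The
chemical potential $\eF=\kF^2/2m$ is held fixed. Magnons have energy $Dq^2$
and remain in equilibrium. As in Ref.~\onlinecite{BBK} we put
$T_1=4D\kF^2$ and $T_0=T_1\lambda^2/4\eF^2$. We also write
\begin{equation}
b=2mD=T_1/4\eF,\qquad \nu_{\up,\dn}=1\pm\lambda/\eF,\qquad
k_\sigma=\kF\sqrt{\nu_\sigma},\qquad n=\kF^3/3\pi^2 .
\end{equation}
We assume only that
\begin{equation}
0<\lambda\le\eF/2,\qquad 0<T_1\le\eF .
\label{eq:range}
\end{equation}

A majority electron becomes a minority electron by absorbing a magnon. Energy
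conservation fixes the scattering angle $\theta$,
\begin{equation}
\eta\equiv1-\cos\theta=\frac{(u-\epsilon)/D-(k-p)^2}{2kp},
\label{eq:eta}
\end{equation}
and the process is allowed if $0\le\eta\le2$. Put $x=\epsilon/T$ and $z=u/T$.
The threshold $\eta=0$ is an increasing curve $x=X(z)$, with slope
$\alpha=X'$. The magnon energy on this curve is $\Delta(z)=T[z-X(z)]$. Its
values at $u=0$ and at $\epsilon=0$ are, respectively,
\begin{equation}
\Delta_\dn=D\Biggl[\frac{\sqrt{k_\dn^2+4m\lambda(1+b)}-k_\dn}{1+b}\Biggr]^2,
\qquad
\Delta_\up=D\Biggl[\frac{k_\up-\sqrt{k_\up^2-4m\lambda(1-b)}}{1-b}\Biggr]^2 .
\label{eq:gaps}
\end{equation}
We define
\begin{gather}
\ell=\frac{\Delta_\up}{T},\qquad
\gamma=\frac{\Delta_\dn-\Delta_\up}{\Delta_\up},\qquad
\delta=\frac{T}{T_1},\qquad
\zeta^2=4\delta\,\frac{1-b+bk_\up/k_\dn}{\sqrt{\nu_\up\nu_\dn}},
\nonumber\\
\alpha_\dn=\alpha(0),\qquad \alpha_\up=1/\alpha(\ell),\qquad
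Z_\sigma=\nu_\sigma^2e^{\Delta_\sigma/T},\qquad Z=Z_\up+Z_\dn .
\end{gather}
Note that $X(\ell)=0$. The slope is given explicitly in
Eq.~\eqref{eq:alpha}. For $\lambda\ll\eF$ one has
$\Delta_\sigma\simeq T_0$, $\gamma\simeq T_0/\eF$, and
$\zeta^2\simeq4T/T_1$. In exponents the exact $\Delta_\sigma$ must be kept.

Throughout, $\ell$ exceeds a sufficiently large absolute constant. Since
$\Delta_\up\le T_1/10$, the ratio $\delta$ is then small. Errors are measured
by
\begin{equation}
\vartheta=\sqrt{\delta R}+e^{-\ell/4},\qquad R=5\ln(1/\delta).
\end{equation}
Unless we say otherwise, the constants implied by $O$, $\lesssim$, and
$\asymp$ (bounded above and below) are uniform in the range
\eqref{eq:range}.

\subsection{Kinetic equations, and transport coefficients}

Let $f(x)=1/(e^x+1)$, $w(x)=f(x)f(-x)$, and $\nB=1/(e^{z-x}-1)$. The
relaxation functions $\tau_j^\sigma$ for an electric field ($j=0$) and a
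temperature gradient ($j=1$) obey
\begin{subequations}
\label{eq:BE}
\begin{align}
g\frac{\kF}{k}\int du\,[\nB+f(z)]
\Bigl[\tau_j^\up(\epsilon)-\frac pk\cos\theta\,\tau_j^\dn(u)\Bigr]
&=\epsilon^j,\\
g\frac{\kF}{p}\int d\epsilon\,[1+\nB-f(x)]
\Bigl[\tau_j^\dn(u)-\frac kp\cos\theta\,\tau_j^\up(\epsilon)\Bigr]&=u^j .
\end{align}
\end{subequations}
The integrals run over $0\le\eta\le2$. This is the linearized Boltzmann
equation with the angular integrals done exactly (Appendix~\ref{app:A}). The
coupling $g$ corresponds to $g_0$ in Ref.~\onlinecite{ABK}.

Majority states with $k^2<4m\lambda(1-b)$ cannot scatter by one magnon at
all, so states far from the Fermi surfaces need a prescription. We impose
Eqs.~\eqref{eq:BE} in the shell $|\epsilon|,|u|\le\eF/5$ and keep all other
states in equilibrium, $\tau_j=0$. Transitions to those states are retained.
The width of the shell drops out of the results.

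Define $\chi_j=(\varphi_j,\psi_j)=gT^{1-j}(k\tau_j^\up,p\tau_j^\dn)/\kF$ and
\begin{equation}
L_{ij}=\int dx\,\frac{k^2}{\kF^2}\,x^iw(x)\,\varphi_j
+\int dz\,\frac{p^2}{\kF^2}\,z^iw(z)\,\psi_j .
\label{eq:L}
\end{equation}
The usual expressions for the charge and heat currents give
\begin{equation}
\frac1\rho=\frac{ne^2}{2mgT}\,L_{00},\qquad
S=-\frac{L_{01}}{eL_{00}},\qquad
\sigma_h=\frac{n}{2mg}\,L_{11}.
\label{eq:coeff}
\end{equation}
The heat conductivity at zero electric current is
$\kappa=\sigma_h-TS^2/\rho$.

\subsection{Structure of the collision operator}

We label a majority state by the lowest minority energy that it can reach,
that is, by $y$ with $x=X(y)$. The threshold condition is then $z\ge y$.
Define
\begin{equation}
a(y)=\alpha f(-X),\qquad A(y)=\ln(1+e^{X}),\qquad B(y)=\ln(1+e^{-y}),
\end{equation}
so that $A'=a$ and $B'=-f$. Detailed balance reads
\begin{equation}
w(x)[\nB+f(z)]=w(z)[1+\nB-f(x)]=(1+\nB)f(-x)f(z).
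\end{equation}
It shows that the solution of Eqs.~\eqref{eq:BE} maximizes
$2\int(s_j\varphi+t_j\psi)-E[\chi]$, where
\begin{gather}
E[\chi]=\iint_{0\le\eta\le2}dy\,dz\,(1+\nB)\,a(y)f(z)
\Bigl\{(1-\eta)[\varphi(y)-\psi(z)]^2
+\eta\,[\varphi(y)^2+\psi(z)^2]\Bigr\},
\label{eq:E}\\
s_j(y)=(k/\kF)^2\,\alpha X^jw(X),\qquad t_j(z)=(p/\kF)^2\,z^jw(z).
\label{eq:sources}
\end{gather}
For majority states outside the shell, $a\,dy$ stands for $f(-x)\,dx$. This
is the standard variational principle of transport theory~\cite{Ziman}. The
symmetric matrix $L_{ij}$ is the Gram matrix of the two sources in the dual
norm
\begin{equation}
\|(s,t)\|_E^2=\sup_\chi\Bigl[\int(s\varphi+t\psi)\Bigr]^2\Big/E[\chi].
\end{equation}

The minority Fermi surface lies at the point $0$ and the majority one at
$\ell$. We call $[0,\ell]$ the channel. Let $d(y)$ be the distance from $y$
to the nearer of these two points, and let $d_+(y)$ be the distance to the
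channel. Put
\begin{equation}
N(y)=a(y)f(y),\qquad G(y)=e^{X(y)-y}=e^{-\Delta(y)/T}.
\end{equation}
Appendix~\ref{app:A} shows that $1<\alpha\le6/5$. Hence $N\asymp G$ in the
channel, and $0<G'/G\le1/5$. Outside the channel $N$ decays at a rate between
$1$ and $6/5$, up to bounded factors. In particular,
\begin{equation}
1/N\lesssim Z\,e^{6d_+/5}.
\label{eq:N}
\end{equation}

The braces in Eq.~\eqref{eq:E} lie between
$\min(\eta,2-\eta)(\varphi^2+\psi^2)$ and $2(\varphi^2+\psi^2)$. For
$0<z-y<1$ we have $\eta\asymp\delta(z-y)$, by Eq.~\eqref{eq:etaexact}.
Keeping only these pairs gives
\begin{equation}
E[\chi]\gtrsim\delta\int N(\varphi^2+\psi^2),\qquad
\|(s,t)\|_E^2\lesssim\frac1\delta\int\frac{s^2+t^2}{N}.
\label{eq:coercive}
\end{equation}
Thus $E$ is bounded and coercive on the square-integrable functions on the
shell, and Eqs.~\eqref{eq:BE} have a unique solution.

Without $\nB$ and $\eta$, the kernel of $E$ is a product of a function of
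$y$, a function of $z$, and a step function. Such a form can be made local.
On the interval $I_+=[-2R,\ell+2R]$ let
$\hat A(y)=\int_{-2R}^ya$ and $\hat B(y)=\int_y^{\ell+2R}f$. Introduce the
running average of $\varphi$,
\begin{equation}
P(y)=\frac1{\hat A(y)}\int_{-2R}^ya\varphi,\qquad
\varphi=P+\frac{\hat A}{a}P',\qquad r=\psi-P .
\label{eq:P}
\end{equation}
Then, exactly,
\begin{equation}
E_0\equiv\iint_{y<z,\ y,z\in I_+}a(y)f(z)[\varphi(y)-\psi(z)]^2
=\int_{I_+}\Bigl[f\hat A\,r^2+\frac{\hat A^2\hat B}{a}\,P'^2\Bigr].
\label{eq:identity}
\end{equation}
To prove this, do the $y$ integral first. It gives $\hat Ar^2+V$ at the point
$z$, where $V(z)=\int_{-2R}^za\varphi^2-\hat AP^2$. Differentiation gives
$V'=a(\varphi-P)^2$, which is the continuum form of Welford's updating rule
for a variance~\cite{Welford}. Finally, $\int fV=\int\hat BV'$.

\section{Solution of the kinetic equations}
\label{sec:III}

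\subsection{Solution of the variational problem}

\subsubsection{Reduction to a Sturm--Liouville problem}

Let $\Sigma$ be the set of pairs $y,z\in I_+$ with $0<z-y<4R$. Define
\begin{equation}
K=\frac{A^2B}{a},\qquad
h_\up(y)=\int_\Sigma dz\,a(y)f(z)\eta,\qquad
h_\dn(z)=\int_\Sigma dy\,a(y)f(z)\eta,\qquad h=h_\up+h_\dn .
\end{equation}
The function $K$ describes diffusion in energy, and $h$ describes the loss of
direction. On $I=[-R,\ell+R]$ they obey
\begin{subequations}
\label{eq:Kh}
\begin{gather}
K\gtrsim N,\qquad \delta N\lesssim h\lesssim\delta(1+d_+)^2N,
\label{eq:Kha}\\
K=G\,[1+O(\gamma+e^{-d})],\qquad
h=\zeta^2G\,[1+O(\gamma+\delta R+e^{-d})]\qquad\text{in the channel}.
\label{eq:Khb}
\end{gather}
\end{subequations}
From now on $s_j$ and $t_j$ denote the sources \eqref{eq:sources} with
$(k/\kF)^2$ replaced by $\nu_\up$ and $(p/\kF)^2$ by $\nu_\dn$. Put
\begin{equation}
F[P]=\int_I(KP'^2+hP^2),\qquad
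\Phi_j(P)=\int_I\Bigl[(s_j+t_j)P+\frac{s_jA}{a}P'\Bigr].
\end{equation}
Let $F(P,U)$ be the associated bilinear form and $(\ ,\ )_F$ the dual scalar
product. The reduction is the statement
\begin{equation}
L_{ij}=\tilde L_{ij}+O\Bigl(\vartheta\sqrt{\tilde L_{ii}\tilde L_{jj}}\Bigr),
\qquad
\tilde L_{ij}=\int_I\frac{t_it_j}{fA}+(\Phi_i,\Phi_j)_F .
\label{eq:reduction}
\end{equation}
Appendix~\ref{app:B} proves Eqs.~\eqref{eq:Kh} and \eqref{eq:reduction},
together with the bound
\begin{equation}
NP^2\lesssim F[P]\qquad\text{at both end points of }I .
\label{eq:trace}
\end{equation}

To integrate the sources by parts we use
$J_i(z)=\int_{-\infty}^zdz'\,z'^{\,i}w(z')$, that is,
\begin{equation}
J_0(z)=f(-z),\qquad J_1(z)=-zf(z)-B(z).
\end{equation}
With $\Theta$ the step function, let
\begin{equation}
Y_i=\nu_\dn J_i(y)+\nu_\up J_i(X)-2(1-i)\,\Theta(y-\ell/2),\qquad
H_i=s_iA/a-Y_i .
\end{equation}
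Then
\begin{equation}
\Phi_i(P)=\int_IH_iP'+2(1-i)P(\ell/2)+\bigl[Y_iP\bigr]_{-R}^{\ell+R},
\label{eq:parts}
\end{equation}
with $|H_1|\lesssim(1+d)^2e^{-d}$ and $|H_0|\lesssim(1+d_+)e^{-d_+}$. Since
$\nu_\up+\nu_\dn=2$, we have $|Y_i|\lesssim Re^{-R}$ at both end points. By
Eqs.~\eqref{eq:N} and \eqref{eq:trace}, the boundary term has dual norm
$O(R\delta^2\sqrt Z)$. It is negligible in everything that follows.

\subsubsection{Response to a temperature gradient}

Take $P_1(y)=\int_{\ell/2}^yH_1/K$. Apart from the boundary term, its
residual is
\begin{equation}
\Phi_1(U)-F(P_1,U)=-\int_IhP_1U .
\end{equation}
In the channel $1/N$ varies at a rate of at most $1/5$, and outside it grows
at a rate of at least $1$. Therefore $|P_1|\lesssim(1+d)^3e^{-d}/N$. The
squared dual norm of the residual is at most
\begin{equation}
\int_IhP_1^2\lesssim\delta\int_I(1+d)^8e^{-2d}/N\lesssim\delta Z .
\end{equation}
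Since $P_1(\ell/2)=0$, the Cauchy--Schwarz inequality gives, for $i=0,1$,
\begin{equation}
\tilde L_{i1}=\int_I\Bigl[\frac{t_it_1}{fA}+\frac{H_iH_1}{K}\Bigr]
+O\Bigl(\sqrt{\delta Z\tilde L_{ii}}\Bigr).
\label{eq:Li1}
\end{equation}

We split the integral at $\ell/2$. On each half, the terms that come from the
distant Fermi surface contribute $O(e^{-\ell/4}Z)$, by Eq.~\eqref{eq:N}.

On the left half we may thus put $H_i=-\nu_\dn J_i(y)$. There $A=e^X$ and
$a=\alpha e^X$, with relative error $O(e^{-\ell/2})$. Since
$|\alpha'|\lesssim\delta$, we also have
\begin{equation}
\bigl|e^{-X(y)}-e^{\Delta_\dn/T-\alpha_\dn y}\bigr|
\lesssim\delta y^2Z\max(e^{-y},e^{-6y/5}),
\end{equation}
and this bound is integrable against the remaining factors. The left half
therefore contributes $Z_\dn C_{i1}(\alpha_\dn)+O(\vartheta Z)$, where
\begin{equation}
C_{ij}(\alpha)=\int_{-\infty}^\infty dz\,e^{-\alpha z}
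\left[z^{i+j}f(z)f(-z)^2+\alpha\,\frac{J_i(z)J_j(z)}{B(z)}\right].
\label{eq:C}
\end{equation}
The integrals $C_{01}$ and $C_{11}$ converge for $0<\alpha<2$, and $C_{00}$
converges for $1<\alpha<2$.

On the right half we use the variable $z=-X(y)$. Then $A=B(z)$,
$a\,|dy|=f(z)\,|dz|$, and we may put
$H_i=(-1)^i\nu_\up[z^if(-z)B(z)+J_i(z)]$. We replace $1/B(y)$ by
$e^{\ell-\alpha_\up z}$, with errors bounded as before. This gives
\begin{equation}
(-1)^{i+1}Z_\up\int dz\,e^{-\alpha_\up z}f(z)
\Bigl[z^if(-z)+\frac{J_i}{B}\Bigr]\Bigl[zf(-z)+\frac{J_1}{B}\Bigr].
\end{equation}
The three terms that contain a $J$ add up to $e^{-\alpha_\up z}(J_iJ_1/B)'$.
An integration by parts turns the expression into
$(-1)^{i+1}Z_\up C_{i1}(\alpha_\up)$. With Eq.~\eqref{eq:reduction} we obtain
\begin{subequations}
\label{eq:heat}
\begin{align}
L_{11}&=\bigl[Z_\dn C_{11}(\alpha_\dn)+Z_\up C_{11}(\alpha_\up)\bigr]
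\,[1+O(\vartheta)],
\label{eq:L11}\\
L_{01}&=Z_\dn C_{01}(\alpha_\dn)-Z_\up C_{01}(\alpha_\up)
+O\bigl(\vartheta\sqrt{ZL_{00}}\bigr).
\label{eq:L01}
\end{align}
\end{subequations}

\subsubsection{Response to an electric field as $T\to0$}

In this subsection $\lambda/\eF$ and $T_1/\eF$ are fixed, and the constants
may depend on them. Then $\ell\asymp1/\delta$, and $1/N\lesssim Ze^{-cy}$ in
the channel, for some $c>0$.

In Eq.~\eqref{eq:parts} we have
$P(\ell/2)^2\lesssim\int_{\ell/2}^{\ell/2+1}(P^2+P'^2)
\lesssim F[P]/[\delta N(\ell/2)]$. Also
$\int_{y>\ell/2}H_0^2/K\lesssim Ze^{-c\ell/2}$. Hence $\Phi_0(P)$ equals
$-\nu_\dn\int_{-R}^{\ell/2}J_0P'$, up to the boundary term and a functional
whose norm is exponentially small compared to $\sqrt Z$.

Take $P_0=\nu_\dn\int_y^{\ell/2}J_0/K$ for $y<\ell/2$, and $P_0=0$ otherwise.
Then $|P_0|\lesssim(1+d_+)e^{-d_+}/N$. The residual again has squared norm
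$\lesssim\int hP_0^2\lesssim\delta Z$. The integrals
$\int t_0^2/fA$ and $\nu_\dn^2\int_{-R}^{\ell/2}J_0^2/K$ are evaluated as on
the left half above, with $e^{-cy}$ now providing convergence for $y>0$. The
result is
\begin{equation}
L_{00}=Z_\dn C_{00}(\alpha_\dn)\,[1+O(\vartheta)].
\label{eq:L00fixed}
\end{equation}

\subsubsection{Response to an electric field for all $T\ll T_0$}

We return to uniform constants and first solve a problem on the channel
alone,
\begin{equation}
\cL_c=\max_P\Bigl\{2\nu_\dn P(0)+2\nu_\up P(\ell)
-\int_0^\ell G\,(P'^2+\zeta^2P^2)\Bigr\}.
\label{eq:channel}
\end{equation}
The variable $\xi=\gamma^{-1}\ln[G(y)/G(0)]$ also runs from $0$ to $\ell$. By
Eq.~\eqref{eq:alphabounds}, $d\xi/dy=(\alpha-1)/\gamma$ and its inverse are
$1+O(\gamma)$. At the cost of such a factor we may therefore take
$G=G(0)e^{\gamma\xi}$. With $\Pi=\sqrt G\,P$ and
\begin{equation}
Q=\sqrt{\zeta^2+\gamma^2/4},
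\end{equation}
the integral in Eq.~\eqref{eq:channel} becomes
$\int(\Pi'^2+Q^2\Pi^2)+\frac\gamma2[\Pi(0)^2-\Pi(\ell)^2]$. Its minimum at
fixed end values is the quadratic form with matrix
\begin{equation}
\begin{pmatrix}
Q\coth Q\ell+\gamma/2&-Q/\sinh Q\ell\\
-Q/\sinh Q\ell&Q\coth Q\ell-\gamma/2
\end{pmatrix},
\end{equation}
whose determinant is $\zeta^2$. The source vector is
$(\sqrt{Z_\dn},\sqrt{Z_\up})$. Thus $\cL_c=\cL\,[1+O(\gamma)]$ and
$\cL_c\asymp\cL$, where
\begin{equation}
\cL=\frac1{\zeta^2}\left[ZQ\coth Q\ell
+\frac{2Q\sqrt{Z_\up Z_\dn}}{\sinh Q\ell}
-\frac\gamma2(Z_\dn-Z_\up)\right].
\label{eq:calL}
\end{equation}

The maximizer $P_c$ of Eq.~\eqref{eq:channel} is nonnegative and obeys
$(GP_c')'=\zeta^2GP_c$. Hence $GP_c'$ increases from $-\nu_\dn$ to $\nu_\up$,
and $|P_c'|\lesssim1/G\lesssim Z$. We also need
\begin{equation}
Z\lesssim(\gamma+\zeta)\,\cL_c,\qquad
\delta\max GP_c^2\lesssim(\ell^{-1}+\gamma+\zeta)\,\cL_c .
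\label{eq:aux}
\end{equation}
The first bound follows from $\cL\ge Z_\dn/(Q+\gamma/2)$. The second follows
from $\max GP_c^2\le\ell^{-1}\int GP_c^2+\int|(GP_c^2)'|$ and
$\int G(P_c'^2+\zeta^2P_c^2)=\cL_c$.

Now extend $P_c$ to $I$ by constants. Apart from the boundary term,
Eq.~\eqref{eq:parts} can be rewritten as
\begin{equation}
\Phi_0(U)=\nu_\dn U(0)+\nu_\up U(\ell)+\int_I\tilde HU',\qquad
|\tilde H|\lesssim(1+d)e^{-d}.
\end{equation}
Let $\tilde h=h-\zeta^2G$ in the channel and $\tilde h=h$ outside. The
residual of $P_c$ is
\begin{equation}
\Psi(U)=\Phi_0(U)-F(P_c,U)
=\int_I\bigl\{[\tilde H-(K-G)P_c']\,U'-\tilde hP_cU\bigr\},
\end{equation}
and completing the square gives
\begin{equation}
(\Phi_0,\Phi_0)_F=\cL_c+\int_I\tilde HP_c'+\Psi(P_c)+(\Psi,\Psi)_F .
\label{eq:square}
\end{equation}
The Cauchy--Schwarz inequality bounds $(\Psi,\Psi)_F$ by
$\int[\tilde H-(K-G)P_c']^2/K+\int\tilde h^2P_c^2/h$. By
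Eqs.~\eqref{eq:N} and \eqref{eq:Kh}, each of the last three terms in
Eq.~\eqref{eq:square} is therefore
\begin{equation}
O\bigl(Z+(\gamma+\delta R)\cL_c+\delta\max GP_c^2\bigr).
\end{equation}
The remaining part of $\tilde L_{00}$ is $\int t_0^2/fA=O(Z)$.
Equations~\eqref{eq:aux} and \eqref{eq:reduction} now yield
\begin{equation}
L_{00}=\cL\,\bigl[1+O(\gamma+\vartheta+\ell^{-1})\bigr].
\label{eq:L00}
\end{equation}

\subsection{Results for the transport coefficients}

Equations~\eqref{eq:heat}, \eqref{eq:L00fixed}, and \eqref{eq:L00} constitute
the solution. For $T\to0$ at any fixed parameters in the range
\eqref{eq:range}, the ratio $Z_\up/Z_\dn$ vanishes exponentially. Writing
$C_{ij}=C_{ij}(\alpha_\dn)$, we find
\begin{equation}
\rho=\frac{m}{ne^2}\,\frac{2gT}{\nu_\dn^2C_{00}}\,e^{-\Delta_\dn/T},\qquad
\sigma_h=\frac{n\,\nu_\dn^2C_{11}}{2mg}\,e^{\Delta_\dn/T},\qquad
S=-\frac{C_{01}}{eC_{00}},
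\label{eq:T0}
\end{equation}
each with relative error $O(\vartheta)$. Appendix~\ref{app:C} shows that
$C_{01}<0$, so $S>0$. The Lorenz ratio $e^2\kappa\rho/T$ tends to the
constant $(C_{00}C_{11}-C_{01}^2)/C_{00}^2$.

Next let $\lambda,T_1\ll\eF$, with any $T\ll T_0$. Then
$\alpha_\sigma\to1$, and Appendix~\ref{app:C} gives
\begin{subequations}
\label{eq:c}
\begin{align}
c_1&\equiv-C_{01}(1)=\frac32+\sum_{j=1}^\infty\frac{\ln(j+1)}{j(j+1)}
\approx2.76,\\
c_2&\equiv C_{11}(1)=\frac{\pi^2}{2}-1
+\int_0^1dv\,\frac{(1-v)^2\ln^2(1-v)}{v^2\ln(1/v)}\approx4.52 .
\end{align}
\end{subequations}
Equation~\eqref{eq:L11} becomes Eq.~\eqref{eq:sh}. Since $Z\ll L_{00}$, we
also have $\kappa\simeq\sigma_h$.

For the resistivity put $T_b=\Delta_\dn-\Delta_\up\simeq T_0^2/\eF$, so that
$T_c\ll T_b\ll T_a\ll T_0$. We have $\zeta\ell/2\simeq\sqrt{T_a/T}$,
$\gamma\ell=T_b/T$, and
\begin{equation}
\Omega\equiv Q+\frac\gamma2\simeq\frac{T_0}{2\eF}
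\Bigl(1+\sqrt{1+T/T_c}\Bigr).
\end{equation}
For $T\gg T_b$, Eq.~\eqref{eq:calL} gives
$\cL\simeq(Z/\zeta)\coth(\zeta\ell/2)$, and $\Omega\simeq\zeta$. For
$T\ll T_a$ it gives
\begin{equation}
\cL=\frac Z\Omega+\frac{\gamma Z_\up+O(ZQe^{-Q\ell})}{\zeta^2}
=\frac Z\Omega\Bigl[1+O\Bigl(\frac1{\zeta\ell}\Bigr)\Bigr].
\end{equation}
The two ranges overlap. Hence $\cL\simeq(Z/\Omega)\coth(\zeta\ell/2)$
everywhere, which is Eq.~\eqref{eq:rho}. Its limiting forms are
\begin{equation}
\rho\simeq\frac{m}{ne^2}\,\frac{2g}{e^{\Delta_\up/T}+e^{\Delta_\dn/T}}\times
\begin{cases}
2TT_0/T_1,&T_a\ll T\ll T_0,\\
2T^{3/2}/T_1^{1/2},&T_c\ll T\ll T_a,\\
TT_0/\eF,&T\ll T_c .
\end{cases}
\label{eq:regimes}
\end{equation}
The last line agrees with Eq.~\eqref{eq:T0}, which was derived separately,
because $C_{00}(\alpha)=1/(\alpha-1)+O(1)$.

For $T\ll T_a$ we have $\ell\gg1/\zeta$, and hence
$\vartheta/\sqrt\Omega\to0$. The error in Eq.~\eqref{eq:L01} is then $o(Z)$,
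and
\begin{equation}
S=\frac{c_1\Omega}{e}\Bigl[\tanh\frac{T_b}{2T}+o(1)\Bigr].
\label{eq:S}
\end{equation}
Thus $eS\simeq2c_1\sqrt{T/T_1}$ for $T_c\ll T\ll T_b$, and
$eS\simeq c_1T_0/\eF$ for $T\ll T_c$. For $T\gg T_b$ the contributions of the
two Fermi surfaces nearly cancel. There Eq.~\eqref{eq:L01} bounds $S$, but we
have not determined its leading term.

\section{Summary, and Discussion}
\label{sec:IV}

We have reduced the Boltzmann equation for one-magnon scattering to a
Sturm--Liouville problem, with an error that vanishes uniformly as
$T/T_0\to0$. This gives the $T\to0$ laws for all three transport
coefficients, Eq.~\eqref{eq:T0}. It also gives the resistivity and the heat
conductivity throughout the activated regime, Eqs.~\eqref{eq:main}.

\subsection{Technical aspects}

The differences from Ref.~\onlinecite{ABK} are not due only to the spin
dependence of the threshold. Three of them can be seen within the equations
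of that paper.

The first concerns the constant prefactor of $\rho$. With
$\beta^2=T_0/T_1$, $\omega=|u-\epsilon|$, and spin index $\sigma=\pm$, the
five kernels of ABK add up to their basic kernel $K_0$ times
\begin{equation}
\frac{1-2\omega/T_1-\sigma\beta\omega/\lambda}{1+2\sigma\beta}.
\end{equation}
These two factors stand for $(p/k)\cos\theta$ and $(k/p)\cos\theta$. Their
product must equal $1$ at threshold, where the scattering is collinear. At
the cutoff $\omega=\Tmin$ of their Eq.~(2.14) it equals
$1-4T_0^2/T_1\lambda$, to leading order. This amounts to a spurious
deflection $1-\cos\theta=2T_0^2/T_1\lambda$. Multiplying it by their average
rate $4g_0T_0e^{-\Tmin/T}$, their Eq.~(B2a), reproduces their prefactor
$8g_0T_0^3/T_1\lambda$ exactly. That prefactor is therefore an artifact of
approximate kinematics. A related sensitivity to kinematic factors was later
noted for phonons~\cite{ABK22}.

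The second concerns the expansion about the zero mode, which needs a gap
above that mode. ABK estimate the gap as $(T_0^3/T^2)e^{-\Tmin/T}$ from the
trial function $\epsilon$. A trial function gives only an upper bound. For a
constant threshold, take $r=0$ and $P=1-2y/\ell$ in the channel, continued by
constants. Equation~\eqref{eq:identity} gives $E_0\simeq4e^{-\ell}/\ell$,
while $\int w(\varphi^2+\psi^2)\simeq2$. The gap is thus at most of order
$g(T^2/T_0)e^{-\ell}$. It can exceed the first-order eigenvalue, of order
$g(TT_0/T_1)e^{-\ell}$, only for $T\gtrsim T_a$. For $T\gg T_a$,
Eq.~\eqref{eq:regimes} confirms the term linear in $T$ in their Eq.~(3.19),
up to a factor of $4$ that already appears in their average rate.

The third concerns the heat conductivity. The leading collision operator of
ABK obeys $0\le-\Lambda_0\le2\Gamma_0$, where $\Gamma_0(\epsilon)$ is the
single-particle rate. For $|\epsilon|<T$ this rate is of order
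$g_0Te^{-\Tmin/T}$. The trial function $\epsilon/2\Gamma_0$ on that range
gives, in their notation,
\begin{equation}
\langle\epsilon|(-\Lambda_0)^{-1}|\epsilon\rangle
\gtrsim T^2e^{\Tmin/T}/g_0 .
\end{equation}
The quantity that their Eq.~(3.29b) treats as a pure number therefore grows
at least as $(T_0/T)^3$. The power of $T$ in Eq.~\eqref{eq:sh} agrees instead
with the relaxation-time estimate of Ref.~\onlinecite{BBK}. We have supplied
its proof and its coefficient.

Two aspects of our solution have antecedents. Activated relaxation by
diffusion through states far from the Fermi level is known from the theory of
quantum wires~\cite{MRM}. The thermopower due to electron--magnon scattering
was studied in Refs.~\onlinecite{GN,KL}, and it has long been known that the
two sub-bands have large particle--hole asymmetries of opposite sign. In the
present problem the unequal thresholds remove the cancellation between them.

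\subsection{Observational aspects}

Our results concern one-magnon scattering alone, for parabolic bands and
magnons in equilibrium. They omit magnon drag and magnetic anisotropy. They
also omit impurity, Coulomb, phonon, and two-magnon scattering, which are not
activated and dominate at sufficiently low temperature. The nonzero limit of
$S$ is a property of the one-magnon equation, and it should not be expected
in a real sample as $T\to0$.

At $T\approx T_a$ the activation factor is $e^{-T_1/T_0}$. In ordinary metals
the two lower regimes of Eq.~\eqref{eq:regimes} are therefore of theoretical
interest only. Equation~\eqref{eq:sh} and the first line of
Eq.~\eqref{eq:regimes} apply as soon as $T\ll T_0$. In that window the
one-magnon Lorenz ratio is $e^2\kappa\rho/T\simeq2c_2T_0/T_1$, independent of
both the temperature and the coupling.

\appendix

\section{Kinematics}
\label{app:A}

For a constant electron--magnon matrix element ${\cal M}$, the golden-rule
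sum over final states is
\begin{equation}
2\pi|{\cal M}|^2\int\frac{d^3p}{(2\pi)^3}\,
\delta_{\rm D}\bigl(u-\epsilon-D|{\bf p}-{\bf k}|^2\bigr)
=\frac{m|{\cal M}|^2}{4\pi Dk}\int_{0\le\eta\le2}du ,
\end{equation}
where $\delta_{\rm D}$ is the Dirac function. A deviation from equilibrium
proportional to $w\,\tau_j\,{\bf k}$ then obeys Eqs.~\eqref{eq:BE}, with
$g=m|{\cal M}|^2/4\pi D\kF$.

Since $2m(u-\epsilon)=p^2-k^2+4m\lambda$, the condition $\eta\ge0$ is
equivalent to $k\le p+q$, where
\begin{equation}
q=\frac{\sqrt{p^2+4m\lambda(1+b)}-p}{1+b}.
\end{equation}
On the threshold $k=p+q$ and $\Delta=Dq^2$. Solving at $p=k_\dn$ and at
$k=k_\up$ gives Eq.~\eqref{eq:gaps}. Differentiating along the threshold
gives
\begin{equation}
\frac{dq}{dp}=-\frac{q}{k+bq},\qquad
\alpha=\frac kp\frac{dk}{dp}=1+\frac{bq^2}{p(k+bq)} .
\label{eq:alpha}
\end{equation}

The range $-\eF/4\le u\le\eF/2$ contains the labels of all states in the
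shell, with room to spare. In it $p\ge\kF/2$ and
$q\le\sqrt{p^2+\kF^2}-p<0.62\,\kF$. Hence $\Delta\le T_1/10$ and
$1<\alpha\le6/5$. By Eq.~\eqref{eq:alpha}, the logarithms of $k$, $p$, $q$,
and $\alpha-1$ all have $u$-derivatives of order $1/\eF$. Moreover
$\alpha-1\asymp\Delta/\eF$, and $\gamma$ is the mean of $\alpha-1$ over the
channel. It follows that
\begin{equation}
\alpha-1\asymp\gamma\asymp T_0/\eF,\qquad|\alpha'|\lesssim\delta,\qquad
\alpha-1=\gamma\,[1+O(\gamma)]\quad\text{in the channel}.
\label{eq:alphabounds}
\end{equation}

Let $p_0$ be the minority wave number at energy $Ty$. Subtracting from the
numerator of Eq.~\eqref{eq:eta} its vanishing value at $p=p_0$ gives
\begin{equation}
\eta=\frac{T(z-y)}{2Dkp}\Bigl[1-b+\frac{2bk}{p+p_0}\Bigr].
\label{eq:etaexact}
\end{equation}
So $\eta\asymp\delta(z-y)$ in the above range. On $I_+$ the wave numbers
differ from their Fermi values by a relative amount $O(\gamma+\delta R)$, and
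there
\begin{equation}
\eta=\tfrac12\zeta^2(z-y)\,[1+O(\gamma+\delta R)].
\label{eq:etachannel}
\end{equation}
On $\Sigma$ we have $\eta\lesssim\delta R$, so every pair in $\Sigma$ is
allowed.

\section{Error estimates for the reduction}
\label{app:B}

\subsection{The coefficients}

The bounds $A\ge a/\alpha$ and $B\ge f$ give $K\gtrsim N$. The pairs with
$0<z-y<1$ give $h\gtrsim\delta N$ on $I$. On all of $I_+$,
\begin{equation}
h(y)\lesssim\delta\,a(y)\int_0^\infty dv\,vf(y+v)
+\delta f(y)\int_0^{y+2R}dv\,v\,a(y-v)\lesssim\delta(1+d_+)^2N .
\label{eq:hupper}
\end{equation}
This proves Eq.~\eqref{eq:Kha}.

In the channel, $a$ and $A$ equal $e^X[1+O(\gamma+e^{-d})]$, while $f$ and
$B$ equal $e^{-y}[1+O(e^{-d})]$. Also $X(y-v)=X(y)-v[1+O(\gamma)]$. By
Eq.~\eqref{eq:etachannel} and $\int_0^\infty ve^{-v}dv=1$, each of $h_\up$
and $h_\dn$ equals $\zeta^2G/2$ with the stated error. This proves
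Eq.~\eqref{eq:Khb}.

For $0\le y\le1$,
\begin{equation}
P(-R)^2\le2P(y)^2+2\int_{-R}^1\frac1N\int_{-R}^1NP'^2 .
\end{equation}
Average over $y$ and multiply by $N(-R)$. We have
$N(-R)\int_{-R}^11/N\lesssim1$, $N(-R)\lesssim\delta^5N(0)$, and
$N(0)\int_0^1P^2\lesssim F/\delta$. This gives Eq.~\eqref{eq:trace} at the
left end. The right end is treated in the same way.

\subsection{The sources}

The exact sources are $O((1+d)e^{-d})$. Replacing the wave numbers by their
Fermi values changes them by $O(\delta(1+d)^2e^{-d})$, because
$T/\eF\le\delta$. We also discard their parts outside $I$. By
Eqs.~\eqref{eq:N} and \eqref{eq:coercive}, the total change has squared dual
norm
\begin{equation}
\lesssim\delta^{-1}\bigl(\delta^2+R^2e^{-4R/5}\bigr)Z\lesssim\delta Z .
\end{equation}
Since $\tilde L_{ii}\ge\int_0^1t_i^2/fA\gtrsim Z$, this lies within the error
of Eq.~\eqref{eq:reduction}.

On $I$ the ratios $\hat A/A$ and $\hat B/B$ are $1+O(e^{-R})$. Replacing $A$
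by $\hat A$ in $\Phi_j$ changes it by a functional of squared norm
$\lesssim e^{-2R}\int s_j^2/aB\lesssim e^{-2R}Z$, which is also negligible.
After this replacement,
\begin{equation}
\int_I(s_j\varphi+t_j\psi)=\Phi_j(P)+\int_It_jr
\label{eq:same}
\end{equation}
holds exactly whenever $\chi$ and $(P,r)$ are related by Eq.~\eqref{eq:P}.

\subsection{Comparison of the quadratic forms}

Put $\hat F=F[P]+\int_IfAr^2$ and
$M=\int_{I_+}(h_\up\varphi^2+h_\dn\psi^2)$. A superscript $I$ restricts $M$,
or the right-hand side of Eq.~\eqref{eq:identity}, to $I$.

Because $\eta\lesssim\delta R$ on $\Sigma$, we have
$h_\up\lesssim\delta R\,aB$ and $h_\dn\lesssim\delta R\,fA$. Hence
\begin{equation}
\int_I\bigl[h_\up(\varphi-P)^2+h_\dn r^2\bigr]\lesssim\delta R\,E_0^I .
\end{equation}
By the triangle inequality, $(M^I)^{1/2}$ and $(\int_IhP^2)^{1/2}$ differ by
$O(\sqrt{\delta RE_0^I})$. Therefore
\begin{equation}
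E_0^I+M^I=\hat F\,[1+O(\vartheta)].
\label{eq:B1}
\end{equation}

Next consider the pairs in $I_+$ with $z-y>4R$. For $y\ge-2R$ we have
$B(y+4R)\lesssim e^{-R}f(y)$. For $z\le\ell+2R$ we have $X(z)\le12R/5$, and
hence $A(z-4R)\lesssim e^{-R}a(z)$. With Eq.~\eqref{eq:coercive} this gives
\begin{equation}
\iint_{z-y>4R}a(y)f(z)(\varphi^2+\psi^2)
\lesssim e^{-R}\int N(\varphi^2+\psi^2)\lesssim\delta^4E .
\label{eq:B2}
\end{equation}

\emph{Lower bound on $E$.} Take any $\chi$. The integrand of $E$ is
nonnegative, so we may drop $\nB$ and all pairs outside $\Sigma$. On $\Sigma$
we have $1-\eta\ge1-O(\delta R)$. Equation~\eqref{eq:B2} restores the pairs
missing from $E_0$, so $E_0+M\le[1+O(\delta R)]E$. With Eq.~\eqref{eq:B1},
\begin{equation}
\hat F\le[1+O(\vartheta)]\,E .
\label{eq:lower}
\end{equation}

\emph{Upper bound on $E$.} Take any $(P,r)$ on $I$ with $\hat F<\infty$.
Extend $P$ to $I_+$ by constants and $r$ by zero. Define $\chi$ by
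Eq.~\eqref{eq:P} on $I_+$, and put $\chi=0$ elsewhere. Every pair with a
member in $I_+$ has $z-x\ge\ell/2$, so $\nB\lesssim e^{-\ell/2}$. Apart from
the factor $1+\nB$, there are three contributions to $E$.

(i) The pairs in $\Sigma$ give at most $E_0+M$. Here $E_0=E_0^I$. By
Eqs.~\eqref{eq:hupper} and \eqref{eq:trace}, $M-M^I\lesssim\delta R^2F$.

(ii) The other pairs within $I_+$ give $O(\delta^4E)$, by Eq.~\eqref{eq:B2}.

(iii) The pairs with one member outside $I_+$ give at most
\begin{equation}
A(-2R)\int f\psi^2+B(\ell+2R)\int a\varphi^2 .
\end{equation}
For $z\ge-R$ we have $A(-2R)f(z)\lesssim e^{-R}N(z)$, which contributes
$O(\delta^4E)$. The range $z<-R$ contributes
$\lesssim Re^{-R}N(-R)P(-R)^2\lesssim R\delta^5F$. The second integral is
bounded in the same way, by splitting it at $\ell+R$.

Adding the three contributions, and using $\delta R^2\lesssim\vartheta$, we
find
\begin{equation}
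E\le[1+O(\vartheta)]\,\hat F .
\label{eq:upper}
\end{equation}

By Eqs.~\eqref{eq:same}, \eqref{eq:lower}, and \eqref{eq:upper}, every linear
combination of the two sources has the same dual norm for $E$ as for
$\hat F$, up to a factor $1+O(\vartheta)$. For $\hat F$, maximizing over $r$
gives the first term of $\tilde L_{ij}$. Polarization then yields
Eq.~\eqref{eq:reduction}.

\section{The constants}
\label{app:C}

At $\alpha=1$ the first term in Eq.~\eqref{eq:C} is $\int dz\,z^{i+j}fw$. It
equals $-1/2$ for $i+j=1$ and $\pi^2/6$ for $i+j=2$. In the second term put
$v=f(-z)$. Then $e^{-z}dz=dv/v^2$, $B=\ln(1/v)$, $J_0=v$, and
$J_1=-v\,[\ln(1/v)+W(v)]$, where
\begin{equation}
W(v)=-\frac{(1-v)\ln(1-v)}{v}=\sum_{j=1}^\infty\frac{1-v^j}{j(j+1)} .
\end{equation}
Hence
\begin{equation}
-C_{01}(1)=\frac12+1+\int_0^1\frac{W\,dv}{\ln(1/v)},\qquad
C_{11}(1)=\frac{\pi^2}{6}+1+2\int_0^1W\,dv
+\int_0^1\frac{W^2\,dv}{\ln(1/v)} .
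\end{equation}
With $\int_0^1(1-v^j)\,dv/\ln(1/v)=\ln(j+1)$ and
$\int_0^1W\,dv=\pi^2/6-1$ we obtain Eqs.~\eqref{eq:c}. The series there is
about $1.26$, and the integral is about $0.59$.

Finally, $C_{01}(\alpha)<0$ for $1\le\alpha<2$. The second term in
Eq.~\eqref{eq:C} is negative because $J_0J_1<0$. The first is negative
because, for $z>0$, the weight $e^{-\alpha z}f(z)f(-z)^2$ is larger at $-z$
than at $z$ by the factor $e^{(2\alpha-1)z}$.

\end{document}
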